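\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newcommand{\free}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\term}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Strict resolutions and transcendence degree]{Strict resolutions of
limit groups:\\ a bound from transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Louder's theorem that strict resolutions of an
  $n$--generated limit group have length at most $3n$, including the relative
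  bound $3(n-m)$. A proper strict epimorphism lowers the largest number of
  algebraically independent entries in a faithful representation by
  $2\times 2$ matrices. The proof needs an ultrapower and transcendence bases.
  It uses no Noetherian property, no irreducible components, and no structure
  theory of limit groups.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of an irreducible variety can be measured in two ways: by chains
of subvarieties, or by counting algebraically independent functions. In
algebraic geometry over a nonabelian free group $\free$, limit groups stand in
for coordinate rings, and chains of subvarieties become sequences of
epimorphisms. In this paper we bound the length of the strict sequences by
counting algebraically independent matrix entries.

\begin{definition}[Convergence; Limit group]
  A sequence of homomorphisms $f_j\colon G\to H_j$ \term{converges to $G$} if
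  each nontrivial element of $G$ is killed by only finitely many $f_j$. A
  finitely generated group $L$ is a \term{limit group} if some sequence
  $f_j\colon L\to\free$ converges to $L$, that is, if $L$ is
  $\omega$--residually free.
\end{definition}

The modular group $\Mod(L)<\Aut(L)$ is generated by Dehn twists in one-edged
abelian splittings of $L$. All we need to know about it is that its elements
are automorphisms.

\begin{definition}[Strict \cite{sela,louder-strict}]
  An epimorphism of limit groups $\pi\colon L\onto L'$ is \term{proper} if it
  is not injective. It is \term{strict} if, whenever $f_j\colon L'\to\free$
  converges to $L'$, one can choose $\phi_j\in\Mod(L)$ so that
  $f_j\circ\pi\circ\phi_j$ converges to $L$.
\end{definition}

Sela~\cite{sela} showed that every limit group can be joined to a free group by
a sequence of proper strict epimorphisms, a \term{strict resolution}. The
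following bound is the first step in Louder's proof that limit groups have
finite Krull dimension~\cite{louder-krull}.

\begin{theorem}[Louder {\cite{louder-strict}}]
  \label{main}
  Suppose that all the arrows below are proper strict epimorphisms of limit
  groups.
  \begin{enumerate}
  \item If $\free_n\onto L_0\onto\dotsb\onto L_k$, then $k\leq 3n$.
  \item If $\free_n\onto L_1\onto\dotsb\onto L_k\cong\free_m$, then
    $k\leq 3(n-m)$.
  \end{enumerate}
\end{theorem}

We know of three earlier arguments. Louder's proof interpolates Dehn twists
holomorphically, in order to show that $\Mod(L)$ preserves certain irreducible
components of the $\SL_2(\mathbb{C})$ representation variety. In the last
section of~\cite{louder-strict} he indicates an easier one, which combines
equational Noetherianity, finiteness of the set of components, and a diagonal
argument. He also explains there how the theorem follows from work of Ould
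Houcine~\cite[Theorem~0.4]{houcine}, who bounds the Cantor--Bendixson rank of a
limit group by comparing it, through a quantifier-free rank, with the Morley
rank of a linear group.

Each of these rests on a dimension theory for algebraic or definable sets. Here
we work with one representation at a time, and need no such theory. Strictness
turns a faithful representation of $L'$ into a sequence of unfaithful
representations converging to $L$. Using field embeddings, we make a
transcendence basis of matrix entries \emph{constant} along the sequence. The
limit is faithful, so some other entry is not constant, and that entry is a new
transcendental. This takes the place of the finiteness theorems in the earlier
proofs.

Several ingredients are borrowed. Bounding strict resolutions by the number of
parameters in an $\SL_2$ representation is Louder's idea. That only convergence
matters, and not the nature of $\Mod(L)$, is apparent from his closing remarks
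and from~\cite{houcine}. Representing limit groups over an ultrapower goes back
to Remeslennikov~\cite{remeslennikov}; see \cite[\S6.3]{cg}. Fixing a
transcendence basis is a familiar device in the model theory of algebraically
closed fields, where Morley rank equals transcendence degree
\cite[\S6.2]{marker}. Our contribution is to apply this device directly to a
strict epimorphism. We use none of the results just mentioned.

\section{Counting entries and taking limits}

A \term{representation} of $G$ is a homomorphism $\rho\colon G\to\SL_2(K)$,
where $K$ is any field of characteristic zero. Let $\Q(\rho)$ be the subfield
generated by the entries of the matrices in $\rho(G)$. If $S$ generates $G$,
then the entries of the matrices $\rho(s)$, $s\in S$, already generate
$\Q(\rho)$.

\begin{definition}[Degree]
  The \term{degree} $d(L)$ of a limit group $L$ is the largest transcendence
  degree of $\Q(\rho)$ over $\Q$, as $\rho$ ranges over the faithful
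  representations of $L$.
\end{definition}

Lemma~\ref{ends} will show that this number exists. Fix a nonprincipal
ultrafilter $\U$ on $\mathbb{N}$. The ultrapower ${}^*K$ is the field of
sequences in $K$, two of them being identified if they agree on a set in $\U$.
It contains $K$ as the constant sequences. A sequence of representations
$\rho_j\colon G\to\SL_2(K)$ defines, entry by entry, a representation
$\rho_\infty\colon G\to\SL_2({}^*K)$.

\begin{lemma}
  \label{limit}
  Let $G$ be finitely generated and let $\rho_j\colon G\to\SL_2(K)$ converge to
  $G$. Then $\rho_\infty$ is faithful. If no $\rho_j$ is faithful, then some
  entry of $\rho_\infty$ lies outside $K$.
\end{lemma}

\begin{proof}
  If $g\neq 1$ then $\{j\mid\rho_j(g)=I\}$ is finite, hence not in $\U$, and so
  $\rho_\infty(g)\neq I$. Suppose all entries of $\rho_\infty$ lie in $K$. Then
  $\{j\mid\rho_j(s)=\rho_\infty(s)\}\in\U$ for each $s$ in a finite generating
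  set. For $j$ in the intersection of these sets, $\rho_j=\rho_\infty$ is
  faithful.
\end{proof}

Recall that $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free
group of rank two~\cite{sanov}. Thus every countable free group embeds in
$\SL_2(\Z)$ as a group of matrices with odd diagonal entries.

\begin{lemma}
  \label{ends}
  If $L$ is a limit group generated by $n$ elements, then $d(L)$ exists and
  $0\leq d(L)\leq 3n$. Moreover $d(\free_m)=3m$.
\end{lemma}

\begin{proof}
  Applying Lemma~\ref{limit} to a sequence $L\to\free<\SL_2(\Q)$ converging to
  $L$ gives a faithful representation. In any representation, the four entries
  of a generator satisfy the determinant relation, so each generator
  contributes at most $3$ to the transcendence degree.

  Let $a_i,b_i,c_i$, $1\leq i\leq m$, be indeterminates, and send the $i$th
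  basis element of $\free_m$ to
  \[
    \begin{pmatrix}a_i&b_i\\ c_i&(1+b_ic_i)/a_i\end{pmatrix}.
  \]
  This representation has $3m$ algebraically independent entries. It is
  faithful, because it specializes to the embedding in $\SL_2(\Z)$ above, where
  the upper left entries are nonzero.
\end{proof}

\section{Application to strict resolutions}

\begin{lemma}
  \label{drop}
  If $\pi\colon L\onto L'$ is a proper strict epimorphism of limit groups, then
  $d(L)>d(L')$.
\end{lemma}

\begin{proof}
  Choose $f_j\colon L'\to\free$ converging to $L'$, let $\phi_j$ be as in the
  definition of strictness, and put $p_j=\pi\circ\phi_j$. Each $p_j$ is onto
  and not injective. Since $f_j\circ p_j$ converges to $L$, so does $p_j$.

  Let $r=d(L')$, and let $\rho$ be a faithful representation of $L'$ attaining
  this degree. Let $K$ be the algebraic closure of the rational function field
  $\Q(x_1,\dotsc,x_r)$, and fix a finite generating set $S$ of $L$. As $p_j$ is
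  onto, the entries of the matrices $\rho(p_j(s))$, $s\in S$, generate
  $\Q(\rho)$, so some $r$ of them form a transcendence basis. Passing to a
  subsequence, we may assume that they occupy the same $r$ of the $4|S|$
  positions for every $j$. Sending them, in order, to $x_1,\dotsc,x_r$ extends
  to an embedding $\iota_j\colon\Q(\rho)\to K$. Put
  \[
    \rho_j=\iota_j\circ\rho\circ p_j\colon L\to\SL_2(K).
  \]

  The chosen entries of $\rho_j$ equal $x_1,\dotsc,x_r$ for all $j$, so these
  are also entries of $\rho_\infty$. Since $\rho_j$ and $p_j$ have the same
  kernel, Lemma~\ref{limit} shows that $\rho_\infty$ is faithful and has an
  entry $y\notin K$. The field $K$ is algebraically closed, so $y$ is
  transcendental over it. Thus $x_1,\dotsc,x_r,y$ are algebraically
  independent, and $d(L)\geq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Lemmas~\ref{ends} and~\ref{drop} give $k\leq d(L_0)-d(L_k)\leq 3n$ in the
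  first case, and $k\leq d(\free_n)-d(\free_m)=3(n-m)$ in the second.
\end{proof}

\section{Remarks}

The new transcendental can be seen explicitly for
$\Z^2=\langle a,b\rangle\onto\langle a\rangle$. Take $p_j(a)=a$, $p_j(b)=a^j$
and $\rho(a)=\diag(x,x^{-1})$. The entry $x$ is constant along the sequence
$\rho\circ p_j$, and the limit sends $b$ to $\diag(y,y^{-1})$, where $y$ is the
class of $(x,x^2,x^3,\dotsc)$.

Strictness was used only in the first paragraph of the proof of
Lemma~\ref{drop}. Theorem~\ref{main} therefore holds whenever each group in the
sequence is the limit of proper epimorphisms onto the next, in the sense that
such epimorphisms converge to it. In particular it holds for every convention
on $\Mod(L)$, and with $\Aut(L)$ in its place.

Like the second and third arguments mentioned in the introduction, the proof
extends to linear groups. Fix an integer $e$ and a characteristic, and define
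$d$ using faithful representations in $\GL_e$ and transcendence degree over the
prime field. Then $d\leq e^2n$ for $n$--generated groups, and Lemma~\ref{limit}
and the last two paragraphs of the proof of Lemma~\ref{drop} go through with
$4|S|$ replaced by $e^2|S|$. Hence, if $G_0,\dotsc,G_k$ are $n$--generated
groups with such representations, and each is the limit of proper epimorphisms
onto the next, then $k\leq e^2n$.

\end{document}
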